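\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the uniform Lipschitz estimate]{A short proof of the
uniform Lipschitz estimate for singularly perturbed models with non-homogeneous
degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

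\begin{abstract}
Bezerra J\'unior, da Silva and Ricarte proved that non-negative solutions of
$$
\mathcal H(x,\nabla u^\e)F(x,D^2u^\e)=\zeta_\e(x,u^\e)
$$
are locally Lipschitz continuous, uniformly in $\e$. Here $\mathcal H(x,\xi)$ is
comparable to $|\xi|^p+\mathfrak a(x)|\xi|^q$, the coefficients of $F$ are merely
continuous, and $\zeta_\e$ has size $\e^{-1}$ in the layer $\{0<u^\e<\e\}$. We
give a short proof of this theorem in its full generality. A concave change of the
unknown, which moves $u^\e$ by at most $\e$, absorbs the singular term. The theorem
then follows from a single estimate for a sub-solution lying close to a
super-solution, applied once at unit scale and once at scale $\e$. The only results
quoted are the Crandall--Ishii lemma and the classical $C^{1,\alpha}$ estimate for
$F(D^2w)=0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be bounded and open, let $0\le g\in C^0(\partial\Omega)$,
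and let $\e>0$. This note concerns non-negative viscosity solutions of
\begin{equation}\label{Pe}\tag{$P_\e$}
\left\{
\begin{array}{rclcl}
\mathcal H(x,\nabla u^\e)F(x,D^2u^\e)&=&\zeta_\e(x,u^\e)&\text{in}&\Omega,\\
u^\e&=&g&\text{on}&\partial\Omega.
\end{array}
\right.
\end{equation}
The diffusion vanishes at critical points, and the reaction concentrates near the
zero level of $u^\e$. As $\e\to0^+$ one arrives at a one-phase free boundary
problem of flame propagation type. The central result of \cite{BSR}, on which the
analysis of this limit rests, is a gradient bound independent of $\e$. Our purpose
is to prove it by a simpler route.

\subsection{Main assumptions}

We keep the hypotheses of \cite{BSR}. Write $\M^\pm$ for Pucci's extremal operators
with constants $0<\lambda\le\Lambda$, and $\|X\|$ for the operator norm on
$\Sym(N)$.
\begin{itemize}
\item[(A0)] ({\bf Normalization}) $F(x,0)=0$.
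\item[(A1)] ({\bf Uniform ellipticity})
$\M^-(X-Y)\le F(x,X)-F(x,Y)\le\M^+(X-Y)$.
\item[(A2)] ({\bf Continuous coefficients})
$|F(x,X)-F(y,X)|\le\omega(|x-y|)\|X\|$ for some modulus of continuity $\omega$. No
Dini or H\"older condition is imposed on $\omega$.
\end{itemize}
The degeneracy law satisfies
\begin{equation}\label{H}
L_1\big(|\xi|^p+\mathfrak a(x)|\xi|^q\big)\le\mathcal H(x,\xi)\le
L_2\big(|\xi|^p+\mathfrak a(x)|\xi|^q\big),
\end{equation}
where $0<L_1\le L_2$, $0<p\le q<\infty$ and $0\le\mathfrak a\in C^0(\Omega)$. The
reaction term satisfies
\begin{equation}\label{zeta}
0\le\zeta_\e(x,t)\le\frac{\mathcal A}{\e}\chi_{(0,\e)}(t)+\mathcal B
\qquad\text{for }x\in\Omega,\ t\ge0,
\end{equation}
with constants $\mathcal A,\mathcal B\ge0$.

\subsection{Statement of the main result}

We abbreviate $\mathcal G[\phi]=\mathcal H(x,\nabla\phi)F(x,D^2\phi)$.

\begin{definition}[{\bf Viscosity solution}]
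A continuous function $u$ is a sub-solution of $\mathcal G[u]=f(x,u)$ if
$\mathcal G[\phi](y)\ge f(y,u(y))$ whenever $\phi\in C^2$ touches $u$ locally from
above at $y$. For super-solutions, the contact is from below and the inequality is
reversed. A solution is both.
\end{definition}

The following statement contains \cite[Theorem 1.4]{BSR}. It applies to all
non-negative solutions, and in particular to the Perron solutions considered there.

\begin{theorem}[{\bf Optimal Lipschitz estimate}]\label{main}
Assume {\rm(A0)--(A2)}, \eqref{H} and \eqref{zeta}. There are constants
$R_0=R_0(N,\lambda,\Lambda,\omega)\in(0,1]$ and
$C=C(N,\lambda,\Lambda,L_1,\mathcal A,\mathcal B)$ with the following property. If
$u^\e\ge0$ solves the equation in \eqref{Pe}, $R\le R_0$ and
$\Bb_R(x_0)\subset\Omega$, then
\begin{equation}\label{local}
|u^\e(x)-u^\e(x_0)|\le C\Big(1+\frac1R\sup_{B_R(x_0)}u^\e\Big)|x-x_0|
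\qquad\text{for }x\in B_R(x_0).
\end{equation}
If also $u^\e\in C(\overline\Omega)$ and $u^\e=g$ on $\partial\Omega$, then
$u^\e\le\max g$, and for every $\Omega'\Subset\Omega$
$$
\|\nabla u^\e\|_{L^\infty(\Omega')}\le C\Big(1+\frac{\max g}{R}\Big),\qquad
R=\min\big\{R_0,\tfrac12\dist(\Omega',\partial\Omega)\big\}.
$$
Every uniformly bounded family $\{u^\e\}_{\e>0}$ is bounded in
$C^{0,1}_{\rm loc}(\Omega)$. It is therefore pre-compact in
$C^{0,\beta}_{\rm loc}(\Omega)$ for all $\beta<1$, and its limits are locally
Lipschitz.
\end{theorem}

The last assertion is what \cite{BSR} calls pre-compactness in the Lipschitz
topology, and it is used there for locally uniform convergence. Convergence in the
Lipschitz \emph{norm} is not meant, since $C^1$ functions cannot converge in that
norm to a profile such as $x_1^+$.

As a supplement, Section \ref{SecND} recovers the interior non-degeneracy and linear
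growth of Perron solutions. We do not revisit the existence theorem or the Hausdorff
measure estimates of \cite{BSR}.

\subsection{Motivation and state of the art}

\subsubsection{Uniform estimates in singular perturbation theory}
The subject begins with Berestycki, Caffarelli and Nirenberg \cite{BCN}. Fully
nonlinear equations were treated in \cite{RT}, and the degeneracy $|\nabla u|^p$ in
\cite{ART}. The proof in \cite{BSR} estimates the gradient first in
$\{u^\e\le\e\}$, and then on balls in $\{u^\e>\e\}$ that touch the level set. It
needs four tools for the doubly degenerate operator:
\begin{enumerate}
\item the $C^{1,\alpha}$ theory of \cite{DeF,daSR};
\item a Harnack inequality, derived from \cite{Imb,IS2};
\item an inhomogeneous Hopf lemma, which in turn uses a comparison principle;
\item an Alexandroff--Bakelman--Pucci estimate.
\end{enumerate}

Two recent papers obtain uniform bounds by other means, even for sign-changing
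solutions. Nascimento, Sobral and Teixeira \cite{NST} treat
$F(D^2u)=\beta_\e(u)$ through a diffuse version of the alternative of De Silva and
Savin \cite{DS}. Pellegrino and Teixeira \cite{PT} localize Modica's estimate for
linear operators with constant coefficients. In both papers the operator is
translation invariant and independent of the gradient, and the reaction depends on
$u$ alone. Neither covers \eqref{Pe}.

\subsubsection{The present approach}
The function $u^\e$ is a sub-solution of the equation without reaction. A slightly
concave function of it, $V=\Phi(u^\e)$, is a super-solution with bounded right-hand
side wherever its gradient is large. Since $u^\e\ge0$, we can arrange that
$0\le V-u^\e\le\e$. In an improvement of flatness argument this gap costs $\e/r$ at
scale $r$, and these errors have a bounded sum over a geometric sequence of scales
$r\ge\e$. Hence
$$
|u^\e(x)-u^\e(y)|\le C(|x-y|+\e).
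$$
At scale $\e$ the rescaled reaction is bounded, so the same estimate with zero gap
finishes the proof.

None of the tools (1)--(4) is used, and the level set $\{u^\e=\e\}$ plays no role.
The proof consists of Section \ref{SecLip} and the Appendix. The latter has the same
three steps as the usual proof of (1) alone. So the estimate uniform in $\e$ costs
one chain rule computation beyond the work already needed for a fixed $\e$.

Several ingredients are borrowed. Changes of the unknown are classical in
Bernstein's method; see \cite[Appendix B]{AFS} for an instance in singular
perturbation theory. Closest to Lemma \ref{absorb} are the curved test functions of
\cite{NST}, whose curvature dominates a reaction of vanishing strength in a
compactness argument. Iterating down to scale $\e$ and then rescaling is the scheme
of Avellaneda and Lin \cite{AL} in homogenization. The Appendix follows Caffarelli's
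perturbation method \cite{Caf} in the form given by Imbert and Silvestre \cite{IS1},
with compactness from the Ishii--Lions method \cite{IL}. Its distinction between
large and small slopes is in the spirit of \cite{DS}. What we add is the reduction
of Theorem \ref{main} to a pair of functions at distance $\e$, together with an
estimate that tolerates this gap.

\section{Background results}\label{SecBack}

Let $\mathcal E$ be the class of operators $F:\Sym(N)\to\R$, independent of $x$,
that satisfy (A0) and (A1). They obey $|F(X)-F(Y)|\le N\Lambda\|X-Y\|$, so
$\mathcal E$ is compact under locally uniform convergence. A constant is
\emph{universal} if it depends only on $N,\lambda,\Lambda$. We quote two textbook
results. The Krylov--Safonov theory enters only through the first.

\begin{theorem}[{\bf $C^{1,\alpha}$ estimate}, {\cite[Corollary 5.7]{CC}}]\label{C1a}
There are universal $\alpha\in(0,1)$ and $C_1\ge1$ with the following property. If
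$F\in\mathcal E$, and $w$ is a viscosity solution of $F(D^2w)=0$ in $B_{1/2}$ with
$|w|\le1$, then some affine function $\ell$ satisfies $|\nabla\ell|\le C_1$ and
$|w(x)-\ell(x)|\le C_1|x|^{1+\alpha}$ in $\Bb_{1/4}$.
\end{theorem}

\begin{theorem}[{\bf Crandall--Ishii lemma}, {\cite[Theorem 3.2]{CIL}}]\label{CI}
Let $v,W$ be continuous, and let $v(x)-W(y)-\psi(x-y)$ have an interior local
maximum at $(\bar x,\bar y)$. Suppose that $\psi$ is $C^2$ near $\bar x-\bar y$,
with gradient $\xi$ and Hessian $Z$ at that point. For every $s>0$ there are
$X,Y\in\Sym(N)$ such that $(\xi,X)\in\overline J^{2,+}v(\bar x)$,
$(\xi,Y)\in\overline J^{2,-}W(\bar y)$ and, for all $z_1,z_2\in\R^N$,
$$
-\big(\tfrac1s+2\|Z\|\big)\big(|z_1|^2+|z_2|^2\big)\le Xz_1\cdot z_1-Yz_2\cdot z_2
\le(Z+2sZ^2)(z_1-z_2)\cdot(z_1-z_2).
$$
\end{theorem}

We now describe our tool. It involves a small parameter $\sigma>0$, which allows us
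to freeze the coefficients.

\begin{definition}[{\bf Pairs}]\label{pair}
Let $h,K\ge0$, $\Gamma>0$ and $b\in\R^N$. Two continuous functions $v,V$ on a closed
ball form an \emph{$(h,K,\Gamma;b)$-pair} if $0\le V-v\le h$ and there is
$F\in\mathcal E$ such that
$$
\begin{array}{ll}
F(D^2\phi(y))+\sigma\|D^2\phi(y)\|\ge-K&\text{if $\phi$ touches $v$ from above at $y$},\\[2pt]
F(D^2\phi(y))-\sigma\|D^2\phi(y)\|\le K&\text{if $\phi$ touches $V$ from below at $y$},
\end{array}
$$
for all interior points $y$ and all $\phi\in C^2$ with $|\nabla\phi(y)+b|>\Gamma$.
We omit $b$ when it is zero.
\end{definition}

The condition on the gradient is open, so these inequalities extend to the closed
semijets $\overline J^{2,+}v$ and $\overline J^{2,-}V$. A pair remains a pair when
$h$, $K$ or $\Gamma$ is increased.

\begin{proposition}[{\bf Lipschitz estimate up to the gap}]\label{gap}
There are universal constants $\sigma\in(0,\lambda/16]$ and $C$ such that every
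$(h,K,\Gamma)$-pair $(v,V)$ on $\Bb_r(x_0)$ satisfies
$$
|v(x)-v(x_0)|\le C\Big(\frac1r\osc_{B_r(x_0)}v+\Gamma+rK\Big)|x-x_0|+Ch
\qquad\text{for }x\in\Bb_r(x_0).
$$
\end{proposition}

The Appendix proves this in full from Theorems \ref{C1a} and \ref{CI}.

\section{Lipschitz regularity estimates}\label{SecLip}

Take $\sigma$ from Proposition \ref{gap}, and choose $R_0\in(0,1]$ with
$\omega\le\sigma/2$ on $[0,R_0]$. Let $u=u^\e$ and $\Bb_R(x_0)$ be as in Theorem
\ref{main}, and put $F_0=F(x_0,\cdot)\in\mathcal E$. Then
\begin{equation}\label{freeze}
|F(y,X)-F_0(X)|\le\tfrac\sigma2\|X\|\qquad\text{for }y\in B_R(x_0).
\end{equation}
We have $\mathcal H(y,\xi)\ge L_1$ for $|\xi|\ge1$. So, if $\psi\in C^2$ touches $u$
at $y$ and $|\nabla\psi(y)|\ge1$, then \eqref{zeta} gives
\begin{equation}\label{divide}
\begin{array}{ll}
F(y,D^2\psi(y))\ge0&\text{for contact from above},\\[3pt]
F(y,D^2\psi(y))\le\dfrac{\mathcal A}{L_1\e}\chi_{\{u<\e\}}(y)+\dfrac{\mathcal B}{L_1}
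&\text{for contact from below}.
\end{array}
\end{equation}

\begin{lemma}[{\bf Absorbing the singular term}]\label{absorb}
Set
$$
\kappa=\frac{\sigma}{2N\Lambda},\qquad
\Gamma=2+\sqrt{\frac{24\mathcal A}{\lambda\kappa L_1}},\qquad
\Phi(t)=t+\kappa\e\big(1-e^{-t/\e}\big).
$$
Then $(u,\Phi(u))$ is an $(\e,\mathcal B/L_1,\Gamma)$-pair on $\Bb_R(x_0)$.
\end{lemma}

\begin{proof}
The map $\Phi$ is an increasing concave diffeomorphism of $\R$. For $t\ge0$ we have
$0\le\Phi(t)-t\le\e$ and $1\le\Phi'(t)\le1+\kappa\le2$. Moreover
$|\Phi''|\ge\kappa/(3\e)$ on $[0,\e]$. We use the operator $F_0$ in Definition
\ref{pair}. The inequality for $u$ follows from \eqref{freeze} and \eqref{divide}.

Let $\phi$ touch $\Phi(u)$ from below at $y$, with $|\nabla\phi(y)|>\Gamma$, and put
$X=D^2\phi(y)$. Then $\psi=\Phi^{-1}\circ\phi$ touches $u$ from below at $y$. At
this point, with $\Phi'$ and $\Phi''$ evaluated at $u(y)$,
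$$
|\nabla\psi|\ge\frac\Gamma2\ge1,\qquad
D^2\psi=\frac{X}{\Phi'}+\frac{|\Phi''|}{\Phi'}\,\nabla\psi\otimes\nabla\psi .
$$
Since $\|X/\Phi'-X\|\le\kappa\|X\|$, ellipticity and \eqref{freeze} give
\begin{align*}
F(y,D^2\psi)&\ge F(y,X)-N\Lambda\kappa\|X\|+\frac{\lambda\Gamma^2}{8}|\Phi''|\\
&\ge F_0(X)-\sigma\|X\|+\frac{\mathcal A}{L_1\e}\chi_{\{u<\e\}}(y).
\end{align*}
When we compare this with \eqref{divide}, the singular terms cancel, leaving
$F_0(X)-\sigma\|X\|\le\mathcal B/L_1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Put $S=1+R^{-1}\sup_{B_R(x_0)}u$. Below, $C$ depends only on
$N,\lambda,\Lambda,L_1,\mathcal A,\mathcal B$. Lemma \ref{absorb} and Proposition
\ref{gap} give
\begin{equation}\label{large}
|u(x)-u(x_0)|\le CS|x-x_0|+C\e\qquad\text{in }B_R(x_0).
\end{equation}
This is \eqref{local} for $|x-x_0|\ge\e$.

Next let $r=\min\{\e,R\}$. Then $\osc_{B_r(x_0)}u\le CSr$, by \eqref{large} if
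$r=\e$ and by the definition of $S$ if $r=R$. By \eqref{freeze} and \eqref{divide},
$(u,u)$ is a $(0,K,1)$-pair on $\Bb_r(x_0)$ with
$K=(\mathcal A/\e+\mathcal B)/L_1$. Since $rK\le(\mathcal A+\mathcal B)/L_1$,
Proposition \ref{gap} gives \eqref{local} in $B_r(x_0)$ as well.

Finally, suppose that $u\in C(\overline\Omega)$ and $u=g$ on $\partial\Omega$. For
$\eta>0$ we have $\mathcal G[-\eta e^{x_1}]<0\le\zeta_\e$, so $u+\eta e^{x_1}$ has
no interior maximum. Letting $\eta\to0$ gives $u\le\max g$. The remaining assertions
follow from \eqref{local} and the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{remark}
The sign of $u$ is used only to bound $\Phi(u)-u$ and $\Phi'(u)$. A non-affine
concave function cannot stay within a bounded distance of the identity on all of
$\R$. The argument therefore does not reach the two-phase results of \cite{NST,PT}.
\end{remark}

\section{Geometric non-degeneracy}\label{SecND}

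This section is not needed for Theorem \ref{main}. It shows that the interior lower
bounds of \cite[Theorems 1.5 and 1.6]{BSR} also hold without the degenerate Harnack
inequality. As in \cite[Section 4]{BSR}, suppose that $\mathfrak a$ is bounded and
that
$$
\e\zeta_\e(x,\e t)\ge\mathcal I>0\quad\text{on }\Omega\times[t_0,T_0],
\qquad\text{where }0\le t_0<T_0<1 .
$$
Let $u=u^\e$ be the Perron solution constructed in \cite[Section 2]{BSR}. It solves
\eqref{Pe} and is the infimum of the super-solutions lying between two fixed
functions $u_\star\le u^\star$, where $u_\star$ is a sub-solution of
$\mathcal G[u_\star]=\sup\zeta_\e$.

\begin{corollary}[{\bf Non-degeneracy and linear growth}]
Given $\Omega'\Subset\Omega$, there are $c,C>0$ independent of $\e$ such that, for
$x_0\in\Omega'\cap\{u>\e\}$ and $d=\dist(x_0,\{u\le\e\})$:
\begin{enumerate}
\item if $C\e\le\rho\le c$, then
$c\rho\le\max_{\partial B_\rho(x_0)}u\le\sup_{B_\rho(x_0)}u\le u(x_0)+C\rho$;
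\item if $C\e\le d\le c$, then $cd\le u(x_0)\le Cd$.
\end{enumerate}
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem \ref{main}. Take $x_0=0$, and put
$\gamma=N\Lambda/\lambda$ and $E(x)=|x|^{-\gamma}$. Then
$\M^-(D^2E)\ge\gamma\lambda|x|^{-\gamma-2}$.

(1) This is the minimality argument of \cite{RT,ART,BSR}. Fix a smooth convex
function $\theta$ with $\theta=t_0$ on $(-\infty,0]$ and $\theta'=1$ on
$[T_0-t_0,\infty)$. Then $\theta(s)\ge s-1$, and $t_0\le\theta\le T_0$ wherever
$\theta''\ne0$. Set
$$
\Theta(x)=\e\,\theta\Big(\frac{\delta\rho}{\e}\big(2^\gamma-E(x/\rho)\big)\Big),
$$
so that $\Theta=t_0\e$ in $B_{\rho/2}$. We have $|\nabla\Theta|\le C\delta$ and
$\M^+(D^2\Theta)\le C\delta^2\theta''/\e$. For a small fixed $\delta$, it follows
that $\mathcal G[\Theta]\le\mathcal I/(2\e)$ where $t_0\e\le\Theta\le T_0\e$, and
$\mathcal G[\Theta]\le0$ elsewhere. Thus $\Theta$ is a super-solution. Also
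$\mathcal G[\Theta]<\sup\zeta_\e$, so $u_\star-\Theta$ has no interior maximum.

Suppose that $u<\Theta$ on $\partial B_\rho$. Then $u_\star\le\Theta$ in $B_\rho$.
Replacing $u$ by $\min\{u,\Theta\}$ in $B_\rho$ gives an admissible super-solution
that is smaller than $u$ at $0$, which is impossible. Hence
$\max_{\partial B_\rho}u\ge\delta\rho-\e$, and (1) follows.

(2) By (1) and Theorem \ref{main}, there are a point $y\in\partial B_{d/4}$ and
constants $c_1>0$, $s\in(0,\frac14)$, independent of $\e$ and $d$, such that
$u\ge c_1d$ on $\Bb_{sd}(y)$. The annulus $D=B_{d/2}(y)\setminus\Bb_{sd}(y)$
contains $0$ and lies in $\{u>\e\}$, where $\zeta_\e(x,u)\le\mathcal B$. The
function
$$
w(x)=c_1s^\gamma d\,\big(E((x-y)/d)-2^\gamma\big)
$$
satisfies $w\le u$ on $\partial D$. In $D$ we have
$\mathcal G[w]\ge L_1\lambda(c_1s^\gamma\gamma)^{p+1}/d$, which exceeds
$\mathcal B$ for small $d$. So $u-w$ has no minimum inside $D$, and
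$u(0)\ge w(0)=c_1s^\gamma(4^\gamma-2^\gamma)d$.
\end{proof}

\section{Appendix: proof of Proposition \ref{gap}}

Call a pair $(v,V)$ on $\Bb_1$ \emph{normalized} if $|v|\le1$ and it is a
$\big(\sigma,\sigma,\sigma\max\{1,|b|\};b\big)$-pair for some $b\in\R^N$. Throughout
we assume $\sigma\le\min\{1/4,\lambda/16\}$.

\subsection{A H\"older estimate}

We use the Ishii--Lions method. The modulus has one corner, at which its slope jumps
over the gradients for which no inequality is available.

\begin{lemma}[{\bf H\"older estimate}]\label{holder}
There is a universal $C_2$ such that every normalized pair satisfies
$v(x)-V(z)\le C_2|x-z|^{1/2}$ for all $x,z\in\Bb_{1/2}$.
\end{lemma}

\begin{proof}
Fix $z\in\Bb_{1/2}$. For a universal $L\ge12$ to be chosen, let
$$
\varphi(t)=L\sqrt t+15L\min\big\{\sqrt t,\,2L/|b|\big\},
$$
with $2L/|b|=\infty$ if $b=0$. We show that
$$
v(x)-V(y)-32|y-z|^2-\varphi(|x-y|)\le0\qquad\text{on }\Bb_1\times\Bb_1 .
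$$
Taking $y=z$ then gives the lemma with $C_2=16L$.

Suppose that the maximum is positive and is attained at $(\bar x,\bar y)$. Put
$t=|\bar x-\bar y|$. From $v\le V$ and $|v|\le1$ we get $t>0$, $|\bar y-z|<1/4$ and
$\sqrt t<2/L$. In particular both points are interior.

Let $L'=16L$ if $\sqrt t\le2L/|b|$, and $L'=L$ otherwise. As a function of the
square root of its argument, $\varphi$ is concave and piecewise linear. Hence
$\varphi(t')-\varphi(t)\le L'(\sqrt{t'}-\sqrt t)$ for all $t'\ge0$. So
$(\bar x,\bar y)$ remains a maximum point when $\varphi(|x-y|)$ is replaced by
$\psi(x-y)=L'|x-y|^{1/2}$. With $\nu=(\bar x-\bar y)/t$, the gradient and Hessian of
$\psi$ at $\bar x-\bar y$ are
$$
\xi=\frac{L'}{2\sqrt t}\,\nu,\qquad Z=\mu\,(2\,\Id-3\,\nu\otimes\nu),
\qquad\text{where }\mu=\frac{L'}{4t^{3/2}}\ge\frac L4 .
$$

Apply Theorem \ref{CI} with $W=V+32|\cdot-z|^2$ and $s=1/(4\mu)$. Writing
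$\xi'=\xi-64(\bar y-z)$, we obtain
$$
(\xi,X)\in\overline J^{2,+}v(\bar x),\qquad
(\xi',Y-64\,\Id)\in\overline J^{2,-}V(\bar y).
$$
The matrix $Z+2sZ^2$ has eigenvalue $-\mu/2$ in the direction $\nu$ and $4\mu$ on
$\nu^\perp$. Taking $z_1=0$ or $z_2=0$ gives $\|X\|,\|Y\|\le8\mu$. Taking $z_1=z_2$
gives $X\le Y$, and taking $z_1=-z_2=\nu$ gives $(X-Y)\nu\cdot\nu\le-2\mu$.
Therefore $\M^+(X-Y)\le-2\lambda\mu$.

We check that both gradients are admissible in Definition \ref{pair}. We have
$|\xi|\ge L^2/4\ge36$ and $|\xi'-\xi|\le16\le|\xi|/2$. If $L'=16L$ then
$|\xi|\ge4|b|$, and if $L'=L$ then $|\xi|\le|b|/4$. In either case $|\xi+b|$ and
$|\xi'+b|$ are at least $\frac12\max\{1,|b|\}$. Subtracting the two viscosity
inequalities, we find
$$
-\sigma(16\mu+66)\le F(X)-F(Y-64\,\Id)\le-2\lambda\mu+64N\Lambda .
$$
Thus $\lambda L/4\le\lambda\mu\le64N\Lambda+17$, which is false for a large
universal $L$.
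\end{proof}

\subsection{Improvement of flatness}

Fix a universal $\tau\in(0,1/4]$ with $C_1\tau^\alpha\le1/4$, where $C_1$ and
$\alpha$ come from Theorem \ref{C1a}.

\begin{lemma}[{\bf Improvement of flatness}]\label{flat}
There is a universal $\sigma>0$ such that, for every normalized pair, some affine
function $\ell$ satisfies $|\nabla\ell|\le C_1$ and $|v-\ell|\le\tau/2$ on
$\Bb_\tau$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(v_k,V_k)$ with $\sigma_k\to0$, operators $F_k$
and vectors $b_k$. The functions
$$
x\mapsto\min_{z\in\Bb_{1/2}}\big\{V_k(z)+C_2|x-z|^{1/2}\big\}
$$
are equicontinuous. By Lemma \ref{holder} they lie between $v_k$ and
$V_k\le v_k+\sigma_k$ on $\Bb_{1/2}$. So, along a subsequence, $v_k$ and $V_k$
converge uniformly on $\Bb_{1/2}$ to the same function $w$, and
$F_k\to F\in\mathcal E$. It suffices to prove that $F(D^2w)=0$ in $B_{1/2}$. The
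affine function given by Theorem \ref{C1a} then works for $v_k$ when $k$ is large,
which is a contradiction.

We use the corner perturbation of \cite[Lemma 6]{IS1}. Suppose that $w$ is not a
super-solution. Then there are a quadratic polynomial $P$ with $F(D^2P)>0$ and a ball
$B\Subset B_{1/2}$ such that $w-P$ is smaller at the center of $B$ than anywhere on
$\partial B$. By ellipticity, $D^2P$ has an eigenvalue $\mu>0$, with a unit
eigenvector $\nu$. The affine functions
$$
s_k(x)=\mu^{-1}\,\nu\cdot(\nabla P(x)+b_k)
$$
have gradient $\nu$, so each $|s_k|$ is $1$-Lipschitz. Hence, for a small fixed
$\eta>0$ and all large $k$, the minimum of $V_k-P-\eta|s_k|$ over $\Bb$ is attained
at an interior point $x_k$.

Choose the sign so that $\pm s_k(x_k)=|s_k(x_k)|$. Up to an additive constant,
$P\pm\eta s_k$ touches $V_k$ from below at $x_k$. Its gradient $\xi_k$ there
satisfies
$$
|\xi_k+b_k|\ge\pm\nu\cdot(\xi_k+b_k)=\mu|s_k(x_k)|+\eta\ge\eta .
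$$
The $\xi_k$ are bounded, so
$\max\{1,|b_k|\}\le1+|\xi_k|+|\xi_k+b_k|\le C'|\xi_k+b_k|$ with $C'$ independent of
$k$. The test function is therefore admissible for large $k$, and
$F_k(D^2P)\le\sigma_k(1+\|D^2P\|)$. In the limit this contradicts $F(D^2P)>0$.

The same argument, applied to $-v_k$, $-b_k$ and $X\mapsto-F_k(-X)$, shows that $w$
is a sub-solution.
\end{proof}

\subsection{The iteration}

We first record how pairs scale. Let $(v,V)$ be an $(h,K,\Gamma)$-pair on
$\Bb_r(x_0)$, let $\ell$ be affine, and let $m>0$. Then
\begin{equation}\label{scale}
\frac{(v-\ell)(x_0+r\,\cdot)}{mr},\ \ \frac{(V-\ell)(x_0+r\,\cdot)}{mr}
\quad\text{form an}\quad
\Big(\frac h{mr},\frac{rK}m,\frac\Gamma m;\frac{\nabla\ell}m\Big)\text{-pair}
\end{equation}
on $\Bb_1$. The new operator is $X\mapsto\frac rmF(\frac mrX)$, which belongs to
$\mathcal E$, and $\sigma$ is unchanged.

\begin{proof}[{\bf Proof of Proposition \ref{gap}}]
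Take $\sigma$ from Lemma \ref{flat}. Apply \eqref{scale} with $\ell\equiv v(x_0)$
and $m=r^{-1}\osc_{B_r(x_0)}v+(\Gamma+rK)/\sigma$. We may then assume that the ball
is $\Bb_1$, that $v(0)=0$ and $|v|\le1$, and that $K,\Gamma\le\sigma$. We must prove
that
\begin{equation}\label{goal}
|v(x)|\le C(|x|+h)\qquad\text{on }\Bb_1 .
\end{equation}
This is clear if $h>\sigma$, so let $h\le\sigma$.

Put $r_k=\tau^k$ and $d_k=h/(\sigma r_k)$. For every $k\ge0$ with $d_k\le1$ we
construct an affine function $\ell_k$, with gradient $a_k$, and a number $m_k$ such
that
\begin{equation}\label{ind}
|v-\ell_k|\le m_kr_k\ \text{ on }\Bb_{r_k},\qquad
\max\{r_k,d_k\}\le m_k\le1\le\max\{m_k,|a_k|\}.
\end{equation}
Start with $\ell_0=0$ and $m_0=1$. Suppose that \eqref{ind} holds and $d_{k+1}\le1$.
By \eqref{ind}, the pair \eqref{scale} formed with $\ell_k$, $r_k$ and $m_k$ is
normalized. Lemma \ref{flat}, scaled back, gives an affine function $\ell_{k+1}$ with
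$$
|a_{k+1}-a_k|\le C_1m_k,\qquad
|v-\ell_{k+1}|\le\tfrac12m_kr_{k+1}\ \text{ on }\Bb_{r_{k+1}} .
$$
Then \eqref{ind} holds for $k+1$ with
$$
m_{k+1}=
\begin{cases}
\max\{m_k/2,\,d_{k+1}\}&\text{if }|a_{k+1}|\ge1,\\
1&\text{if }|a_{k+1}|<1.
\end{cases}
$$

Consider $Q_k=|a_k|+2C_1m_k$. In the first case $Q_{k+1}\le Q_k+2C_1d_{k+1}$. In the
second case $Q_{k+1}\le1+2C_1$. The numbers $d_k\le1$ grow geometrically with ratio
$1/\tau\ge4$, so their sum is at most $2$. Hence $Q_k\le1+6C_1$ throughout. Since
$v(0)=0$, \eqref{ind} gives
$$
|v|\le(|a_k|+2m_k)r_k\le(1+6C_1)r_k\quad\text{on }\Bb_{r_k},
\qquad\text{whenever }r_k\ge h/\sigma .
$$
Given $x\in\Bb_1\setminus\{0\}$, take the largest $k$ with
$r_k\ge\max\{|x|,h/\sigma\}$. Then $r_k\le\tau^{-1}(|x|+h/\sigma)$, and \eqref{goal}
follows.
\end{proof}

\end{document}
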